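# Up-To Context for Behavioural Metrics: Necessary and Sufficient Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, König and Petrişan proved that quantitative contextual closure is compatible for the canonical Wasserstein liftings, assuming a completely distributive quantale and preservation properties of the two functors. We determine the exact range of this theorem. No assumption on the functors is needed. Complete distributivity is necessary, and for finitary syntax the exact condition is that the quantale be a frame. Apart from a discount, the canonical evaluation map cannot be replaced by any other.

We then treat non-canonical liftings, such as the usual distance between probabilistic systems. For fibred liftings that converge in $\omega$ steps and satisfy a weak reflexivity condition, contextual closure lies below a compatible technique in all bialgebras if and only if contexts are non-expansive in all bialgebras. This criterion applies to distributive laws that do not lift, and it yields an optimal contextual closure for each law.

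## 1 Introduction

Behavioural metrics are greatest fixpoints $\nu b$ of monotone maps $b$ on relations valued in a quantale $\mathcal V$. Coinduction proves $d\le\nu b$ from $d\le b(d)$. An up-to technique $f$ weakens the premise to $d\le b(f(d))$, and it is *sound* if the conclusion still follows. Soundness is usually derived from *compatibility*, $f\circ b\le b\circ f$. It is enough that $f$ lie below some compatible map, in which case we call $f$ *admissible*. Admissible techniques are sound, satisfy $f(\nu b)\le\nu b$, and are closed under composition and joins.

The technique studied here is contextual closure. A system is a bialgebra for a law $\zeta\colon TF\Rightarrow FT$. A lifting $\overline F$ of the behaviour functor defines $b$, and a lifting $\overline T$ of the syntax functor defines $f$. The main theorem of Bonchi, König and Petrişan [3, Section 6] states that $f$ is compatible for the canonical liftings if $\mathcal V$ is completely distributive, $T$ preserves weak pullbacks and $F$ preserves intersections. Their construction of the canonical lifting also assumes that $F$ preserves weak pullbacks. Later work gives sufficient conditions for Kantorovich and codensity liftings [7, 11]. All these results proceed by lifting $\zeta$ to quantale-valued relations.

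In this paper we give conditions that are necessary as well as sufficient.

In Section 5 we remove all the assumptions on $T$ and $F$. We prove that compatibility for all laws is equivalent to complete distributivity of $\mathcal V$, and for finitary $T$ to $\mathcal V$ being a frame (Theorem 7). Admissibility holds for every quantale (Theorem 9). Both theorems allow a discount, and discounted canonical evaluation maps are the only ones for which compatibility holds for all laws (Theorem 10).

The usual probabilistic distances therefore need a different argument, which we give in Section 6. Under three conditions on $\overline F$, and for an arbitrary $\overline T$, we prove that *up-to context is admissible exactly when contexts are non-expansive* (Theorem 12). Non-expansiveness is derived in [3] as a consequence of compatibility, so the new direction is the converse. We also compute the greatest admissible $\overline T$, and we characterise the distances for which all contexts of all laws are non-expansive (Theorem 13).

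Section 2 presents an example that cannot be handled by lifting its law; it is worked out in Section 7. Section 8 discusses related work. Proofs omitted from the main text are in the appendix.

## 2 Motivating example: an operator whose rules do not lift

Consider probabilistic automata in which a state has an output in $\{0,1\}$ and, for each letter of a finite alphabet $A$, a finitely supported distribution of successors. Their distance $\nu$ is the least $[0,1]$-valued function with the following property. States with different outputs have distance $1$. Otherwise their distance is the largest, over all letters, of the Wasserstein distances between their successor distributions.

We introduce the following operators, whose transitions are described for an arbitrary letter $a$.

- $\mathsf{nil}$ outputs $0$ and moves to itself.
- $\mathsf{or}(x,y)$ outputs the disjunction of the outputs of $x$ and $y$, and moves to $\mathsf{nil}$.
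- $\mathsf c_i(x)$, for $i\in\{0,1\}$, outputs $0$. If $x$ outputs $i$, it moves to $\mathsf{or}(x',x'')$ for two independent $a$-successors $x',x''$ of $x$. Otherwise it moves to $\mathsf{nil}$.
- $\mathsf o(x)$ outputs $0$ and moves to $\mathsf c_i(x')$, where $x'$ is an $a$-successor of $x$ and $i$ is an independent fair bit.

Each $\mathsf c_i$ can almost double a distance. Nevertheless $\mathsf o$ is non-expansive, because only one of $\mathsf c_0,\mathsf c_1$ is active on a pair of states with the same output.

Let $A=\{a,a'\}$, let $\nu(u,v)\le\varepsilon$, and suppose that $s,t$ have output $0$ and transitions
$$s\xrightarrow{a}\mathsf o(s),\qquad s\xrightarrow{a'}u,\qquad t\xrightarrow{a}\mathsf o(t),\qquad t\xrightarrow{a'}v .$$
Applying non-expansiveness directly gives only the vacuous bound $\nu(s,t)\le\max\{\nu(s,t),\varepsilon\}$. Coinduction up to $\mathsf o$ gives $\nu(s,t)\le\varepsilon$ from a witness consisting of one pair.

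This technique cannot be justified by lifting the rules above, since a lifting must charge both $\mathsf c_0$ and $\mathsf c_1$ their worst case. We will see that it is nonetheless admissible.

## 3 Preliminaries

Functors are endofunctors of $\mathsf{Set}$, and we assume the axiom of choice. We fix a commutative unital quantale $\mathcal V$. Our proofs use only its complete lattice. The quantale $[0,1]$ carries the reversed order, so that $\top=0$.

A *$\mathcal V$-relation* on $X$ is a map $d\colon X\times X\to\mathcal V$. For $h\colon X\to Y$, reindexing $h^*e=e\circ(h\times h)$ has the left adjoint
$$\Sigma_h(d)(y,y')=\bigvee\{d(x,x')\mid hx=y,\ hx'=y'\}.$$
A map $h\colon(X,d)\to(Y,e)$ is *non-expansive* if $d\le h^*e$.

**Definition 1.** A *lifting* $\overline F$ of $F$ assigns to each $\mathcal V$-relation $d$ on $X$ a $\mathcal V$-relation $\overline Fd$ on $FX$, so that $F$ preserves non-expansive maps. It is *fibred* if $\overline F(h^*e)=(Fh)^*\overline Fe$ for all $h$ and $e$.

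An *evaluation map* $\mathit{ev}\colon F\mathcal V\to\mathcal V$ is *monotone* if $p\le q$ implies $\mathit{ev}\circ Fp\le\mathit{ev}\circ Fq$ for all $p,q\colon X\to\mathcal V$. It then induces the *Wasserstein lifting*
$$\overline F(d)(s,t)=\bigvee\{\mathit{ev}(Fd(w))\mid w\in F(X\times X),\ F\pi_1(w)=s,\ F\pi_2(w)=t\},$$
which is fibred when $F$ preserves weak pullbacks [3, Section 5.2].

For $U\subseteq X$ and $u\in FX$ we write $u\in FU$ if $u$ is in the image of $FU\to FX$. The *canonical evaluation map* [10] is $\mathit{ev}_{\mathsf{can}}(u)=\bigvee\{r\mid u\in F({\uparrow}r)\}$.

**Definition 2.** A *law* is a natural transformation $\zeta\colon TF\Rightarrow FT$. A *bialgebra* for $\zeta$ consists of maps $\alpha\colon TX\to X$ and $\xi\colon X\to FX$ with $\xi\circ\alpha=F\alpha\circ\zeta_X\circ T\xi$. Given liftings $\overline F$ and $\overline T$, we put
$$b=\xi^*\circ\overline F,\qquad f=\Sigma_\alpha\circ\overline T .$$
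We call $f$ the *contextual closure*, and we say that *contexts are non-expansive* if $f(\nu b)\le\nu b$. The law *lifts* if $\overline T\,\overline Fd\le\zeta_X^*\,\overline F\,\overline Td$ for all $X$ and $d$.

Put $b_0=\top$, $b_{\gamma+1}=b(b_\gamma)$ and $b_\lambda=\bigwedge_{\gamma<\lambda}b_\gamma$ for limit ordinals $\lambda$. This sequence descends to $\nu b$. The next two lemmas are known; their proofs are recalled in the appendix.

**Lemma 3** ([12, 13]). *A monotone map $f$ is admissible if and only if $f(b_\gamma)\le b_\gamma$ for every ordinal $\gamma$.*

**Lemma 4** ([4]). *If $\zeta$ lifts, then contextual closure is compatible in every bialgebra.*

## 4 Canonical liftings of arbitrary functors

For a general functor, $\mathit{ev}_{\mathsf{can}}$ need not be monotone. We therefore describe the canonical lifting by level sets, following Clementino and Hofmann [6].

For $R\subseteq X\times X$ let $R^F=\{(F\pi_1(w),F\pi_2(w))\mid w\in FR\}$ be the usual relation lifting. For a $\mathcal V$-relation $d$ let $d_r=\{(x,y)\mid d(x,y)\ge r\}$.

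**Definition 5.** The *canonical lifting* of $F$ is
$$\overline F_{\mathsf{can}}(d)(s,t)=\bigvee\{r\mid (s,t)\in (d_r)^F\}=\bigvee_{R\,:\,(s,t)\in R^F}\ \bigwedge_{(x,y)\in R}d(x,y).\tag{1}$$
A *discount* is a map $g\colon\mathcal V\to\mathcal V$ that preserves all meets, and we put $\overline F_g(d)=\overline F_{\mathsf{can}}(g\circ d)$. The *canonical contextual closure* is the one given by $\overline T_{\mathsf{can}}$.

On $[0,1]$, multiplication by a constant $c\in[0,1]$ is a discount. For $FX=2\times X^A$ it yields the distance between regular languages used as the running example of [3].

**Lemma 6.** *For every $F$ and every discount $g$, $\overline F_g$ is a lifting. If $F$ preserves weak pullbacks, then $\overline F_{\mathsf{can}}$ is the Wasserstein lifting of $\mathit{ev}_{\mathsf{can}}$. If $F$ also preserves intersections, then $\overline F_g$ is the Wasserstein lifting of $g\circ\mathit{ev}_{\mathsf{can}}$.*

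Thus (1) agrees with the canonical lifting of [3] on the functors for which that lifting is introduced.

## 5 Quantitative up-to context: the canonical case

### 5.1 Which quantales and which functors

Let $\kappa$ be an infinite regular cardinal or $\infty$. A functor $T$ is *$\kappa$-accessible* if every element of every $TX$ lies in $TI$ for some $I\subseteq X$ with $|I|<\kappa$. We call $\mathcal V$ *$\kappa$-distributive* if
$$\bigwedge_{i\in I}\bigvee A_i=\bigvee_{\varphi\in\prod_iA_i}\ \bigwedge_{i\in I}\varphi(i)\qquad\text{whenever }|I|<\kappa\text{ and }A_i\subseteq\mathcal V.\tag{2}$$

For $\kappa=\omega$ these notions are finitary functors and frames. For $\kappa=\infty$ they are arbitrary functors and completely distributive lattices. By Raney's theorem [15], the latter are exactly the constructively completely distributive lattices used in [3].

**Theorem 7.** *The following are equivalent.*

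1. *$\mathcal V$ is $\kappa$-distributive.*
2. *For every $\kappa$-accessible $T$, every $F$ and every discount $g$, every law $TF\Rightarrow FT$ lifts to $\overline T_{\mathsf{can}}$ and $\overline F_g$.*
3. *For all such data, the canonical contextual closure is compatible with $\xi^*\circ\overline F_g$ in every bialgebra.*
4. *Statement 3 holds for synchronous products of transition systems, that is, for $F=\mathcal P$, $g=\mathrm{id}$, $TX=X^I$ with $|I|<\kappa$, and $\zeta((S_i)_i)=\prod_iS_i$.*

For $\kappa=\infty$ and $g=\mathrm{id}$, the implication from 1 to 3 is the theorem of [3] without its assumptions on the functors. For instance, it now covers the free real vector space functor, which does not preserve weak pullbacks, and the filter functor, which does not preserve intersections. The functors in statement 4 satisfy all the assumptions of [3], so complete distributivity is already necessary there.

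**Example 8.** The open subsets of $\mathbb R$ form a frame that is not completely distributive. Over this quantale, compatibility holds for every finitary $T$ and fails for some infinitary product.

The ideals of $\mathbb Q[x,y]$ form a quantale that is not a frame: the ideal $(x+y)$ lies below $(x)\vee(y)$, but it is not the join of its meets with $(x)$ and $(y)$. Over this quantale, compatibility fails for the binary synchronous product.

These failures do not affect soundness.

**Theorem 9.** *For every quantale, all functors $T$ and $F$, every law and every discount $g$, the canonical contextual closure is admissible for $\xi^*\circ\overline F_g$ in every bialgebra. In particular it is sound, and contexts are non-expansive.*

The proof shows that all $b_\gamma$ take their values in a chain. For $g=\mathrm{id}$ this chain is $\{\bot,\top\}$. The undiscounted canonical distance is therefore just the characteristic function of bisimilarity, which is a further reason to consider other liftings.

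### 5.2 Which evaluation maps

The next theorem shows that discounts are the only possible variation on the canonical evaluation map.

**Theorem 10.** *Let $\mathcal V$ be completely distributive, let $F$ preserve weak pullbacks and intersections, and let $\overline F$ be the Wasserstein lifting of a monotone evaluation map $\mathit{ev}$. The following are equivalent.*

1. *The canonical contextual closure is compatible for every $T$, every law and every bialgebra.*
2. *The same holds for every $T$ that preserves weak pullbacks.*
3. *$\mathit{ev}=g\circ\mathit{ev}_{\mathsf{can}}$ for some discount $g$.*

*The implication from 2 to 3 holds for every quantale.*

For finitely supported distributions on $[0,1]$, the map $\mathit{ev}_{\mathsf{can}}$ returns the largest point of the support. The expectation is not a function of that point, so statement 1 fails for the standard Wasserstein distance.

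## 6 Up-to context for non-canonical liftings

We now fix one law $\zeta$ and ask which liftings $\overline T$ give an admissible technique.

Define $\mathcal V$-relations $m_n$ on $F^n1$ and maps $\alpha_n\colon TF^n1\to F^n1$ by
$$m_0=\top,\quad m_{n+1}=\overline Fm_n,\qquad\qquad\alpha_0={!},\quad\alpha_{n+1}=F\alpha_n\circ\zeta_{F^n1}.$$
The elements of $F^n1$ are the behaviours of depth $n$. The relation $m_n$ is their distance, and $\alpha_n$ interprets the operators on them.

**Definition 11.** A lifting $\overline F$ is *regular* if it satisfies the following conditions.

- **(R1)** $\overline F(h^*m_n)=(Fh)^*m_{n+1}$ for all $n$ and all $h\colon X\to F^n1$.
- **(R2)** $m_1(\sigma,\sigma)=\top$ for some $\sigma\in F1$.
- **(R3)** $\nu b=b_\omega$ for every coalgebra.

Condition (R1) holds for every fibred lifting. It also holds for liftings that preserve $\mathcal V$-categories and are fibred on them, such as the Kantorovich liftings [2, 7].

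Over $[0,1]$, condition (R2) holds whenever $\overline F$ preserves reflexivity and $F1\neq\emptyset$. Condition (R3) holds whenever $\overline F(d)(s,t)$ depends continuously on finitely many values of $d$. In particular, the usual distances on finitely branching probabilistic systems come from regular liftings, with or without a discount.

We say that $\zeta$ has *enough bialgebras* if every $F$-coalgebra has a coalgebra morphism into a bialgebra. This holds if $F$ has a final coalgebra or $T$ has free algebras, and hence if either functor is finitary.

Finally, for a $\mathcal V$-relation $d$ on $X$ put
$$\overline T_\zeta(d)=\bigwedge\big\{(\alpha_n\circ Th)^*m_n\ \big|\ n\in\mathbb N,\ h\colon(X,d)\to(F^n1,m_n)\text{ non-expansive}\big\}.\tag{3}$$

**Theorem 12.** *Let $\mathcal V$ be any quantale, let $\overline F$ be regular and let $\zeta$ have enough bialgebras. For every lifting $\overline T$ of $T$ the following are equivalent.*

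1. *Contextual closure is admissible in every bialgebra.*
2. *Contexts are non-expansive in every bialgebra.*
3. *Each $\alpha_n\colon(TF^n1,\overline Tm_n)\to(F^n1,m_n)$ is non-expansive.*
4. *$\overline T\le\overline T_\zeta$.*

*Moreover $\overline T_\zeta$ is a lifting, so it is the greatest lifting with these properties.*

The main step is to truncate behaviours at depth $n$ and continue them with $\sigma$. This turns the approximant $m_n$ into an actual behavioural distance, to which statement 2 applies.

Since $\overline T$ is arbitrary, it may encode a Lipschitz constant or any other monotone modulus of continuity for each operator. The theorem says that every modulus valid in all bialgebras may be used inside a coinductive proof. It also holds for laws of GSOS type (Appendix A.3).

We can now describe the distances for which the canonical closure is admissible regardless of the law. For a coalgebra $\xi$ define $\xi_n\colon X\to F^n1$ by $\xi_0={!}$ and $\xi_{n+1}=F\xi_n\circ\xi$. Let
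$$\ell(x,y)=\sup\{n\mid\xi_n(x)=\xi_n(y)\}\in\mathbb N\cup\{\infty\}$$
be the depth up to which $x$ and $y$ agree.

**Theorem 13.** *Let $F$ preserve weak pullbacks and have a final coalgebra, and let $\overline F$ be regular. The canonical contextual closure is admissible for every $T$, every law and every bialgebra if and only if, on the final coalgebra, $\nu b=c\circ\ell$ for a monotone map $c\colon\mathbb N\cup\{\infty\}\to\mathcal V$ with $c(\infty)=\top$.*

It is remarked in [3] that non-expansiveness often fails for the standard Wasserstein lifting. By Theorems 12 and 13, such a failure is unavoidable for any regular distance that records more than the depth of the first difference.

One might hope that non-expansiveness implies soundness for every fibred lifting. This is false.

**Proposition 14.** *Neither (R2) nor (R3) can be omitted from Theorem 12. In each case there is an example, with $\overline F$ fibred and all other hypotheses satisfied, in which contexts are non-expansive in every bialgebra but contextual closure is unsound. In the example for (R3), $\nu b$ is ordinary bisimilarity of countably branching systems.*

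## 7 Example: distance between probabilistic automata

We return to Section 2. In this section all inequalities refer to the usual order of the reals.

**Coalgebra and algebra.** Take $FX=2\times(\mathcal DX)^A$, where $\mathcal D$ is the functor of finitely supported distributions. Let $TX=1+X^2+2\times X+X$, with summands for $\mathsf{nil}$, $\mathsf{or}$, $\mathsf c_i$ and $\mathsf o$. The rules of Section 2 define a law $\zeta$, which has enough bialgebras.

**Lifting the functors.** Let $\overline F$ be the Wasserstein lifting of $\mathit{ev}(k,(\mu_a)_a)=\max_a\mathbb E(\mu_a)$. It is regular, and $\nu b$ is the distance $\nu$. Put $\overline Td(\mathsf o(x),\mathsf o(y))=d(x,y)$, and let $\overline Td$ be $1$ on all other pairs.

**Proposition 15.** *The contextual closure for $\overline T$ is admissible in every bialgebra. However, $\zeta$ does not lift to $\overline F$ and any lifting $\widetilde T$ that satisfies $\widetilde Td(\mathsf o(x),\mathsf o(y))\le d(x,y)$ for all $d,x,y$.*

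*Proof.* Fix a bialgebra, and let $p_a(x)$ be the probability that an $a$-successor of $x$ outputs $1$. States with different outputs have distance $1$, so $|p_a(x)-p_a(y)|\le\nu(x,y)$.

Suppose that $x$ and $y$ both output $i$. Two $\mathsf{or}$-states with equal outputs have distance $0$. Hence
$$\nu(\mathsf c_i(x),\mathsf c_i(y))=\max_a\big|(1-p_a(x))^2-(1-p_a(y))^2\big|\le2\nu(x,y),$$
while $\nu(\mathsf c_{1-i}(x),\mathsf c_{1-i}(y))=0$. Therefore
$$\tfrac12\nu(\mathsf c_0(x),\mathsf c_0(y))+\tfrac12\nu(\mathsf c_1(x),\mathsf c_1(y))\le\nu(x,y).$$
This also holds when the outputs differ, since the right-hand side is then $1$.

For arbitrary $x,y$ and each letter, couple their successors optimally and use the same fair bit on both sides. The last inequality gives $\nu(\mathsf o(x),\mathsf o(y))\le\nu(x,y)$. Theorem 12 now yields admissibility.

For the second claim, suppose that $\zeta$ lifts to $\widetilde T$. Let $X=\{x,y\}$, with $d(x,y)=\frac12$ and $d=1$ elsewhere. By Lemma 4, contexts are non-expansive for $\widetilde T$. Hence
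$$\widetilde Td(\mathsf c_i(x),\mathsf c_j(y))\ge\nu(\mathsf c_i(u),\mathsf c_j(v))$$
for all states $u,v$ of any bialgebra with $\nu(u,v)\le\frac12$.

Let $z_0,z_1$ be absorbing states with outputs $0,1$. Choose $u,v$ with output $i$ that move, on every letter, to $\frac12z_0+\frac12z_1$ and to $z_0$ respectively. Then $\nu(u,v)=\frac12$. A successor of $\mathsf c_i(u)$ outputs $1$ with probability $\frac34$, and a successor of $\mathsf c_j(v)$ never does. So $\widetilde Td(\mathsf c_i(x),\mathsf c_j(y))\ge\frac34$ for all $i,j$.

Let $\bar x,\bar y\in FX$ have output $0$ and move with certainty to $x$ and to $y$ respectively. Then
$$\widetilde T\,\overline Fd(\mathsf o(\bar x),\mathsf o(\bar y))\le\tfrac12,\qquad\overline F\,\widetilde Td(\zeta(\mathsf o(\bar x)),\zeta(\mathsf o(\bar y)))\ge\tfrac34 .$$
So $\zeta$ does not lift. ∎

**Up-to technique.** The constant map with value $\nu$ is compatible, so $f'(d)=\min\{f(d),\nu\}$ is admissible. For the states of Section 2, put $d(s,t)=\varepsilon$ and $d=1$ elsewhere. Then $b(f'(d))\le d$, which proves $\nu(s,t)\le\varepsilon$.

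## 8 Related and future work

Up-to techniques for bisimulation metrics on probabilistic automata were developed in [5]. Our setting is that of [3], which builds on [4]. For $\mathcal V=2$ it was already known that every law lifts to the canonical relation liftings [4], and Theorem 7 applies that argument to level sets. Canonical extensions to quantale-valued relations and categories are studied in [1, 6, 10]. Compositionality of Wasserstein liftings is proved in [2] under weak pullback preservation and the existence of optimal couplings.

The closest later results are those of D'Angelo et al. [7] and Kori et al. [11]. The former lift laws to Kantorovich liftings when the behaviour functor is polynomial with finite coproducts. The latter give a sufficient condition for lifting laws to codensity liftings. The idea of using a codensity lifting [17] on the algebraic side is taken from [11]; formula (3) is such a lifting, with the final sequence supplying the test objects. Urbat's congruence theorem for higher-order languages [18] also assumes a lifting property of the rules. Proposition 15 shows that lifting the law is not necessary for admissibility. Moduli of continuity for concrete probabilistic operators, the kind of input that Theorem 12 requires, are computed in [8].

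Section 6 uses the description of the greatest compatible map from [12, 13] and the lifted final sequence from [9]. The algebras $\alpha_n$ come from the work of Pous and Rot [14]. They show that causal operations on the final coalgebra of a polynomial functor are definable by laws and give sound techniques for bisimilarity. The law in the proof of Theorem 13 realises a causal map in the same spirit. Our counterexample for (R3) is a delayed variant of Sangiorgi's example with lookahead [16].

Two questions remain open. We do not know whether (R1) can be omitted from Theorem 12. Also, Theorem 10 retains the assumptions of [3] on $F$, and we have no classification of evaluation maps without them.

## References

1. A. Balan, A. Kurz, J. Velebil. Extending set functors to generalised metric spaces. *Log. Methods Comput. Sci.* 15(1), 2019.
2. P. Baldan, F. Bonchi, H. Kerstan, B. König. Coalgebraic behavioral metrics. *Log. Methods Comput. Sci.* 14(3), 2018.
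3. F. Bonchi, B. König, D. Petrişan. Up-to techniques for behavioural metrics via fibrations. *CONCUR 2018*. Journal version in *Math. Struct. Comput. Sci.* 33, 2023. Statements and section numbers refer to arXiv:1806.11064.
4. F. Bonchi, D. Petrişan, D. Pous, J. Rot. A general account of coinduction up-to. *Acta Inform.* 54(2), 2017.
5. K. Chatzikokolakis, C. Palamidessi, V. Vignudelli. Up-to techniques for generalized bisimulation metrics. *CONCUR 2016*.
6. M. M. Clementino, D. Hofmann. On extensions of lax monads. *Theory Appl. Categ.* 13(3), 2004.
7. K. D'Angelo, S. Gurke, J. M. Kirss, B. König, M. Najafi, W. Różowski, P. Wild. Behavioural metrics: compositionality of the Kantorovich lifting and an application to up-to techniques. *CONCUR 2024*.
8. D. Gebler, K. G. Larsen, S. Tini. Compositional bisimulation metric reasoning with probabilistic process calculi. *Log. Methods Comput. Sci.* 12(4), 2016.
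9. I. Hasuo, T. Kataoka, K. Cho. Coinductive predicates and final sequences in a fibration. *Math. Struct. Comput. Sci.* 28(4), 2018.
10. D. Hofmann. Topological theories and closed objects. *Adv. Math.* 215, 2007.
11. M. Kori, K. Watanabe, J. Rot, S. Katsumata. Composing codensity bisimulations. *LICS 2024*.
12. J. Parrow, T. Weber. The largest respectful function. *Log. Methods Comput. Sci.* 12(2), 2016.
13. D. Pous. Coinduction all the way up. *LICS 2016*.
14. D. Pous, J. Rot. Companions, causality and codensity. *Log. Methods Comput. Sci.* 15(3), 2019.
15. G. N. Raney. A subdirect-union representation for completely distributive complete lattices. *Proc. Amer. Math. Soc.* 4, 1953.
16. D. Sangiorgi. On the bisimulation proof method. *Math. Struct. Comput. Sci.* 8(5), 1998.
17. D. Sprunger, S. Katsumata, J. Dubut, I. Hasuo. Fibrational bisimulations and quantitative reasoning: extended version. *J. Log. Comput.* 31(6), 2021.
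18. H. Urbat. Higher-order behavioural conformances via fibrations. arXiv:2507.18509, 2025.

## A Proofs and additional material

### A.1 Proofs for Sections 3 and 4

**Proof of Lemma 3.** If $f\le t$ with $t$ compatible, then transfinite induction gives $t(b_\gamma)\le b_\gamma$, and hence $f(b_\gamma)\le b_\gamma$.

Conversely, put $t(d)=\bigwedge\{b_\gamma\mid d\le b_\gamma\}$. This map is monotone. The sequence $(b_\gamma)$ is closed under meets, so $d\le t(d)=b_\beta$ for some $\beta$. Then $f(d)\le f(b_\beta)\le t(d)$. Also $b(d)\le b_{\beta+1}$, so $t(b(d))\le b_{\beta+1}=b(t(d))$. ∎

**Proof of Lemma 4.** The three maps
$$(TX,\overline T(bd))\xrightarrow{T\xi}(TFX,\overline T\,\overline Fd)\xrightarrow{\zeta_X}(FTX,\overline F\,\overline Td)\xrightarrow{F\alpha}(FX,\overline F(fd))$$
are non-expansive, and their composite is $\xi\circ\alpha$. So $\overline T(bd)\le\alpha^*b(fd)$, which is equivalent to $f(bd)\le b(fd)$. ∎

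We use three standard properties of relation lifting, valid for all functors.

- **(B1)** If $h\times h$ maps $R$ into $S$, then $Fh\times Fh$ maps $R^F$ into $S^F$. In particular, $R\subseteq S$ implies $R^F\subseteq S^F$.
- **(B2)** $(R^F)^T=R^{TF}$. Indeed, the surjection $FR\to R^F$ splits, so $TFR\to T(R^F)$ is surjective, and it commutes with the projections.
- **(B3)** $\zeta_X\times\zeta_X$ maps $R^{TF}$ into $R^{FT}$, by naturality.

The two expressions in (1) agree: take $R=d_r$ for one inequality and $r=\bigwedge_Rd$ for the other.

**Proof of Lemma 6.** A non-expansive map $(X,d)\to(Y,e)$ sends $(g\circ d)_r$ into $(g\circ e)_r$. So $\overline F_g$ is a lifting by (B1).

The set $d_r$ is the pullback of ${\uparrow}r$ along $d$. If $F$ preserves weak pullbacks, it follows that $Fd(w)\in F({\uparrow}r)$ if and only if $w\in F(d_r)$. This gives the second claim.

If $F$ also preserves intersections, there is a least $S\subseteq X\times X$ with $w\in FS$, and $\mathit{ev}_{\mathsf{can}}(Fd(w))=\bigwedge_Sd$ for every $d$. Since $g$ preserves meets,
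$$g(\mathit{ev}_{\mathsf{can}}(Fd(w)))=\mathit{ev}_{\mathsf{can}}(F(g\circ d)(w)).$$
This gives the third claim. ∎

We also recall two constructions of bialgebras. If $(\Omega,\omega)$ is a final coalgebra, then the unique coalgebra morphism from $(T\Omega,\zeta_\Omega\circ T\omega)$ makes it a bialgebra. If $(X,\alpha)$ is the free $T$-algebra on $Z$, then every map $Z\to FX$ extends to an algebra morphism $\xi\colon(X,\alpha)\to(FX,F\alpha\circ\zeta_X)$, and $(X,\alpha,\xi)$ is a bialgebra. These constructions justify the remark on enough bialgebras in Section 6.

### A.2 Proofs for Section 5

**Proof of Theorem 7.** Write $\overline T$ and $\overline F$ for the canonical liftings.

*1 ⇒ 2.* First let $g=\mathrm{id}$. Suppose that $(s,t)\in((\overline Fd)_r)^T$. We must show that $r\le\overline F\,\overline Td(\zeta s,\zeta t)$.

By accessibility, $(s,t)\in I^T$ for some $I\subseteq(\overline Fd)_r$ with $|I|<\kappa$. For each pair $i\in I$ put $A_i=\{a\mid i\in(d_a)^F\}$, so that $r\le\bigvee A_i$.

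Take $\varphi\in\prod_iA_i$ and let $a=\bigwedge_i\varphi(i)$. Since $d_{\varphi(i)}\subseteq d_a$, we have $I\subseteq(d_a)^F$. By (B1) and (B2), $(s,t)\in(d_a)^{TF}$. By (B3), (B2) and the inclusion $(d_a)^T\subseteq(\overline Td)_a$,
$$(\zeta s,\zeta t)\in(d_a)^{FT}=((d_a)^T)^F\subseteq((\overline Td)_a)^F .$$
Hence $a\le\overline F\,\overline Td(\zeta s,\zeta t)$. Taking the join over all $\varphi$ and using (2) proves the claim.

Now let $g$ be any discount. If $(s,t)\in R^T$, then
$$\bigwedge_R(g\circ d)=g\Big(\bigwedge_Rd\Big)\le g(\overline Td(s,t)).$$
So $\overline T(g\circ d)\le g\circ\overline Td$, and therefore
$$\overline T\,\overline F(g\circ d)\le\zeta_X^*\,\overline F\,\overline T(g\circ d)\le\zeta_X^*\,\overline F(g\circ\overline Td).$$

*2 ⇒ 3* is Lemma 4, and *3 ⇒ 4* is immediate.

*4 ⇒ 1.* The inequality $\ge$ in (2) always holds, and (2) is trivial if $I$ or some $A_i$ is empty. Otherwise let $(X,\alpha)$ be the free $T$-algebra on the disjoint union of $\mathcal V$, $\{\ast,\bullet\}$ and $\{x_i,y_i\mid i\in I\}$. Make it a bialgebra by setting
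$$\xi(x_i)=\{\ast,\bullet\},\qquad\xi(y_i)=A_i,$$
and $\xi=\emptyset$ on the other generators. Since $\alpha$ is injective, $f(e)(\alpha z,\alpha z')=\bigwedge_ie(z_i,z'_i)$ for all $e$ and all $z,z'\in X^I$.

Define $d(\ast,a)=a$ and $d(\bullet,a)=\top$ for $a\in\mathcal V$, and $d=\bot$ elsewhere. For $a\in A_i$, the coupling $\{(\ast,a)\}\cup(\{\bullet\}\times A_i)$ shows that $b(d)(x_i,y_i)\ge a$. With $x=(x_i)_i$ and $y=(y_i)_i$ we obtain
$$f(bd)(\alpha x,\alpha y)\ge\bigwedge_i\bigvee A_i .$$

The state $\alpha x$ has the successor $\alpha((\ast)_i)$. Every coupling pairs it with a successor of $\alpha y$, that is, with some $\alpha\varphi$ where $\varphi\in\prod_iA_i$. Hence
$$b(fd)(\alpha x,\alpha y)\le\bigvee_\varphi\bigwedge_i\varphi(i).$$
Compatibility now gives (2). ∎

**Proof of Theorem 9.** Put $r_0=\bot$, $r_{\beta+1}=g(r_\beta)$ and $r_\lambda=\bigvee_{\beta<\lambda}r_\beta$ for limit $\lambda$. This sequence is increasing, so
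$$C=\{r_\beta\mid\beta\text{ an ordinal}\}\cup\{\top\}$$
is well-ordered. It is closed under $g$ and under all joins and meets of $\mathcal V$. Being a complete chain, $C$ is completely distributive, and it is a quantale with tensor $\wedge$.

By the second expression in (1), $b$ and $f$ restrict to $C$-valued relations, where they agree with the corresponding maps defined over $C$. Theorem 7 for $C$ gives $f(bd)\le b(fd)$ for every $C$-valued $d$.

All $b_\gamma$ are $C$-valued. Thus $f(b_\gamma)\le b_\gamma$ implies $f(b_{\gamma+1})\le b(f(b_\gamma))\le b_{\gamma+1}$. The inequality is trivial for $\gamma=0$ and passes to limits by monotonicity. Lemma 3 concludes the proof. ∎

**Proof of Theorem 10.** The implication *3 ⇒ 1* follows from Lemma 6 and Theorem 7, and *1 ⇒ 2* is trivial. Assume statement 2, over any quantale.

For $\sigma\in F1$ and $x\in X$, write $\sigma[x]=Fx(\sigma)\in FX$, viewing $x$ as a map $1\to X$. Put $g_\sigma(r)=\mathit{ev}(\sigma[r])$, which is monotone in $r$. Since $\overline F$ is fibred,
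$$\overline Fe(\sigma[x],\sigma[x])=\overline F(x^*e)(\sigma,\sigma)=g_\sigma(e(x,x)).\tag{4}$$

*Step 1.* We show that for every $\sigma\in F1$ and every family $(u_i)_{i\in I}$ in $F\mathcal V$, possibly empty,
$$\bigwedge_i\mathit{ev}(u_i)\le g_\sigma\Big(\bigwedge_i\mathit{ev}_{\mathsf{can}}(u_i)\Big).\tag{5}$$

The functor $TX=X^I+(FX)^I+\{\ast\}$ preserves weak pullbacks. Define a law by $\zeta_X(\mathsf{in}_1w)=\sigma[\mathsf{in}_2w]$ for $w\in(FX)^I$, and $\zeta_X=\sigma[\ast]$ on the other two summands.

Let $X=\mathcal V+I+\{p,q,z\}$, let $j\colon\mathcal V\to X$ be the inclusion, and put $s=(Fj(u_i))_i\in(FX)^I$. Define

- $\xi(i)=s_i$ for $i\in I$, $\xi(p)=\sigma[q]$, and $\xi=\sigma[z]$ elsewhere;
- $\alpha(\mathsf{in}_1a)=p$ if $\xi\circ a=s$, $\alpha(\mathsf{in}_2s)=q$, and $\alpha=z$ elsewhere.

This is a bialgebra: both sides of the defining equation equal $\sigma[q]$ on the elements $\mathsf{in}_1a$ with $\xi\circ a=s$, and $\sigma[z]$ on all others.

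Let $d(v,v)=v$ for $v\in\mathcal V$, and $d=\bot$ elsewhere. The coupling $F\langle j,j\rangle(u_i)$ shows that $b(d)(i,i)\ge\mathit{ev}(u_i)$. Taking for $a$ the inclusion $I\to X$, we get
$$f(bd)(p,p)\ge\bigwedge_i\mathit{ev}(u_i).$$

On the other hand, $\alpha^{-1}(q)=\{\mathsf{in}_2s\}$. So $f(d)(q,q)$ is the join of all $r$ such that $(s_i,s_i)\in(d_r)^F$ for every $i$. For $r\ne\bot$, the set $d_r$ is the diagonal of ${\uparrow}r$. As $Fj$ is injective, the condition then implies $u_i\in F({\uparrow}r)$. Hence
$$f(d)(q,q)\le\bigwedge_i\mathit{ev}_{\mathsf{can}}(u_i).$$
By (4), $b(fd)(p,p)=g_\sigma(f(d)(q,q))$. Compatibility now gives (5).

*Step 2.* Put $g=\bigwedge_\sigma g_\sigma$. Then (5) holds with $g$ in place of $g_\sigma$, and one-element families give $\mathit{ev}\le g\circ\mathit{ev}_{\mathsf{can}}$.

For the converse, let $u\in F\mathcal V$ and $r=\mathit{ev}_{\mathsf{can}}(u)$. The set ${\uparrow}r$ is the intersection of all ${\uparrow}r'$ with $u\in F({\uparrow}r')$. So $u$ is the image of some $w\in F({\uparrow}r)$. The inclusion ${\uparrow}r\to\mathcal V$ lies above the constant map $r$. With $\sigma=F!(w)$, monotonicity of $\mathit{ev}$ gives
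$$\mathit{ev}(u)\ge\mathit{ev}(\sigma[r])\ge g(r).$$
Thus $\mathit{ev}=g\circ\mathit{ev}_{\mathsf{can}}$.

*Step 3.* Suppose that some $\sigma\in F1$ does not lie in $F\emptyset$. By weak pullback preservation, $\sigma[r]\in F({\uparrow}r')$ if and only if $r\ge r'$. So $\mathit{ev}_{\mathsf{can}}(\sigma[r])=r$. Applying (5) for $g$ to $u_i=\sigma[r_i]$ gives $\bigwedge_ig(r_i)\le g(\bigwedge_ir_i)$. Since $g$ is monotone, it is a discount.

Otherwise, weak pullback preservation shows that every $u\in F\mathcal V$ lies in $F\emptyset$, so $\mathit{ev}_{\mathsf{can}}$ is constantly $\top$. The empty family in (5) gives $g(\top)=\top$. Hence $\mathit{ev}=\mathit{ev}_{\mathsf{can}}$, and the identity serves as the discount. ∎

### A.3 Proofs and additional material for Section 6

For every coalgebra, induction on $n$ gives $\xi_n=F^n!\circ\xi_{n+1}$. Likewise, a coalgebra morphism $h\colon(Y,\theta)\to(X,\xi)$ satisfies $\xi_n\circ h=\theta_n$. Under (R1) we also have
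$$b_n=\xi_n^*m_n,\tag{6}$$
because $\xi^*\overline F(\xi_n^*m_n)=\xi^*(F\xi_n)^*m_{n+1}=\xi_{n+1}^*m_{n+1}$.

In every bialgebra,
$$\xi_n\circ\alpha=\alpha_n\circ T\xi_n .\tag{7}$$
This is trivial for $n=0$, and the inductive step is
$$\xi_{n+1}\circ\alpha=F(\xi_n\circ\alpha)\circ\zeta_X\circ T\xi=F\alpha_n\circ FT\xi_n\circ\zeta_X\circ T\xi=F\alpha_n\circ\zeta_{F^n1}\circ T\xi_{n+1}.$$

**Proof of Theorem 12.** The implication *1 ⇒ 2* follows from Lemma 3.

*2 ⇒ 3.* Fix $n$. By (R2), the map $\sigma\colon(1,m_0)\to(F1,m_1)$ is non-expansive. Hence so is
$$\theta=F^n\sigma\colon(F^n1,m_n)\to(FF^n1,\overline Fm_n).$$

Regard $\theta$ as a coalgebra. For $k\le n$, the map $\theta_k$ is $F^k$ applied to ${!}\colon F^{n-k}1\to1$. Indeed, if this holds for some $k<n$, then
$$\theta_{k+1}=F\theta_k\circ F^n\sigma=F^{k+1}({!}\circ F^{n-k-1}\sigma)=F^{k+1}{!}.$$
In particular $\theta_n=\mathrm{id}$.

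Choose a coalgebra morphism $h$ from $(F^n1,\theta)$ to a bialgebra $(X,\alpha,\xi)$. Then $\xi_n\circ h=\mathrm{id}$. Put $e=\Sigma_hm_n$. The map $\xi\circ h=Fh\circ\theta$ is non-expansive from $m_n$ to $\overline Fe$. This means that $m_n\le h^*b(e)$, so $e\le b(e)$ and therefore $e\le\nu b$.

Thus $h\colon(F^n1,m_n)\to(X,\nu b)$ is non-expansive. By (6), so is $\xi_n\colon(X,\nu b)\to(F^n1,m_n)$. Together with statement 2, this shows that the composite
$$(TF^n1,\overline Tm_n)\xrightarrow{Th}(TX,\overline T(\nu b))\xrightarrow{\alpha}(X,\nu b)\xrightarrow{\xi_n}(F^n1,m_n)$$
is non-expansive. By (7) it equals $\alpha_n\circ T(\xi_n\circ h)=\alpha_n$.

*3 ⇒ 1.* In any bialgebra, (6) and (7) give
$$\overline Tb_n\le(T\xi_n)^*\overline Tm_n\le(\alpha_n\circ T\xi_n)^*m_n=\alpha^*b_n .$$
So $f(b_n)\le b_n$ for all finite $n$, and hence $f(b_\omega)\le b_\omega$. By (R3), $b_\gamma=b_\omega$ for all $\gamma\ge\omega$. Lemma 3 applies.

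*3 ⇔ 4.* If statement 3 holds, then every map $\alpha_n\circ Th$ in (3) is non-expansive from $\overline Td$ to $m_n$. So $\overline Td\le\overline T_\zeta d$. For the converse, take $d=m_n$ and $h=\mathrm{id}$ in (3).

Finally, let $k\colon(X,d)\to(Y,e)$ be non-expansive. For each $h$ occurring in the meet that defines $\overline T_\zeta e$, the map $h\circ k$ occurs in the meet that defines $\overline T_\zeta d$. Hence $\overline T_\zeta d\le(Tk)^*\overline T_\zeta e$, so $\overline T_\zeta$ is a lifting. ∎

**Laws of GSOS type.** The proof above uses the law only through (7) and the existence of enough bialgebras. It therefore also covers transformations $\zeta\colon T(\mathrm{Id}\times F)\Rightarrow FT$, with bialgebras replaced by models satisfying $\xi\circ\alpha=F\alpha\circ\zeta_X\circ T\langle\mathrm{id},\xi\rangle$. One defines
$$\alpha_{n+1}=F\alpha_n\circ\zeta_{F^n1}\circ T\langle F^n!,\mathrm{id}\rangle ,$$
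and (7) follows by the same induction, using $\xi_n=F^n!\circ\xi_{n+1}$.

**Proof of Theorem 13.** Let $(\Omega,\omega)$ be the final coalgebra and $\nu$ its behavioural distance. By (6) and (R3), $\nu b=\bigwedge_n\xi_n^*m_n$ on every coalgebra. So both $\nu b$ and $\ell$ are invariant under coalgebra morphisms.

*Sufficiency.* If $\nu=c\circ\ell$, then $\nu b=c\circ\ell$ in every bialgebra. Since $c$ is monotone and $c(\infty)=\top$, each level set $(\nu b)_r$ is an intersection of kernels of maps $\xi_n$.

If $(s,t)\in(\ker\xi_n)^T$, then $T\xi_n(s)=T\xi_n(t)$, so $(\alpha s,\alpha t)\in\ker\xi_n$ by (7). Hence $\alpha\times\alpha$ maps $((\nu b)_r)^T$ into $(\nu b)_r$. Contexts are therefore non-expansive, and Theorem 12 gives admissibility.

*Necessity.* By Lemma 3, contexts are non-expansive for every law. Taking the constant functor $T=\Omega$, with $\zeta=\omega$ and $\alpha=\mathrm{id}$, gives $\nu(x,x)=\top$. If $\ell(x,y)=\infty$, it follows that
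$$\nu(x,y)=\bigwedge_nm_n(\omega_nx,\omega_nx)=\nu(x,x)=\top .$$

It remains to show that $\nu(x,y)\le\nu(x',y')$ whenever $\ell(x,y)$ is finite and at most $\ell(x',y')$. We can then put $c(k)=\bigvee\{\nu(x,y)\mid\ell(x,y)\le k\}$ for finite $k$.

Let $n=\ell(x,y)+1$ and $K_j=\ker\omega_j\subseteq\Omega\times\Omega$. As $F$ preserves weak pullbacks, there are maps $e_j\colon K_{j+1}\to FK_j$ with $F\pi_i\circ e_j=\omega\circ\pi_i$ for $i=1,2$. For $v\in F^n1$, let $\pi_v=\pi_1$ if $v=\omega_n(x)$, and $\pi_v=\pi_2$ otherwise. Put
$$TX=\Omega+\coprod_{j+k=n-1}K_j\times F^kX .$$
Omitting coproduct injections, define a law by $\zeta(z)=\omega(z)$ for $z\in\Omega$ and, for $(p,w)\in K_j\times F^{k+1}X$,
$$\zeta(p,w)=\begin{cases}F(q\mapsto(q,w))\,(e_{j-1}(p))&\text{if }j\ge1,\\[2pt]\omega(\pi_{F^n!(w)}(p))&\text{if }j=0.\end{cases}$$
Define $\alpha\colon T\Omega\to\Omega$ by $\alpha(z)=z$ and, for $(p,w)\in K_j\times F^k\Omega$, by $\alpha(p,w)=\pi_v(p)$ where $v=F^k\omega_{j+1}(w)$.

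We check that $(\Omega,\alpha,\omega)$ is a bialgebra. The equation is clear on the summand $\Omega$. For $(p,w)$ as above, note that $v=F^{k+1}\omega_j(F^k\omega(w))$. So $F\alpha\circ\zeta\circ T\omega$ sends $(p,w)$ to $F\pi_v(e_{j-1}(p))$ if $j\ge1$, and to $\omega(\pi_v(p))$ if $j=0$. Both values equal $\omega(\alpha(p,w))$.

Now take $p=(x',y')\in K_{n-1}$ and $k=0$. Since $\omega_n(y)\ne\omega_n(x)$, we have $\alpha(p,x)=x'$ and $\alpha(p,y)=y'$. Hence
$$\nu(x,y)\le\overline T_{\mathsf{can}}(\nu)\big((p,x),(p,y)\big)\le\nu(x',y').\qquad∎$$

**Proof of Proposition 14.**

*Omitting (R2).* Take $\mathcal V=[0,1]$, $F=T=\mathrm{Id}$ and $\zeta=\mathrm{id}$. Define $\overline Fd=(1+d)/2$ and $\overline Td=\lfloor d\rfloor$ pointwise. Then $\overline F$ is fibred, $b_n=1-2^{-n}$, and $\nu b=b_\omega$ is constantly $1=\bot$. So $f(\nu b)=\nu b$ in every bialgebra. On the one-point bialgebra, $d=\frac12$ satisfies $d=b(f(d))$, but $d$ is not below $\nu b$ in the quantale order.

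*Omitting (R3).* Take $\mathcal V=2$ and $FX=1+X^{\mathbb N}$, so that a state is either stopped or has a sequence of successors. Let $\overline FR$ relate two elements when their *sets* of successors are related by $R^{\mathcal P}$. This lifting is fibred and satisfies (R2). The relation $\nu b$ is bisimilarity of the underlying transition system.

Let $T$ have unary operators $\mathsf e$, $\mathsf o$ and $\mathsf c_j$ for $j\in\mathbb N$. Use the bijection $\langle i,j\rangle=2^i(2j+1)-1$ from $\mathbb N^2$ to $\mathbb N$. It satisfies $\langle0,0\rangle=0$, and $\langle i,j\rangle>j$ for $i\ge1$.

Each operator yields a stopped state when its argument is stopped. If $x$ has successors $(x_k)_k$, the law is
$$\mathsf e(x)_k=\mathsf e(x_k),\qquad\mathsf c_j(x)_k=\mathsf e(x_j),\qquad\mathsf o(x)_{\langle i,j\rangle}=\mathsf c_j(x_i).$$
Put $\overline TR=\{(\mathsf o(x),\mathsf o(y))\mid(x,y)\in R\}$.

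In every bialgebra, $\mathsf e(x)$ is bisimilar to $x$. Let $x$ and $y$ be bisimilar, and consider a successor $\mathsf c_j(x_i)$ of $\mathsf o(x)$. Choose $y_{i'}$ bisimilar to $x_i$. If these two states are not stopped, choose $j'$ with $(y_{i'})_{j'}$ bisimilar to $(x_i)_j$; otherwise take any $j'$. Then $\mathsf c_{j'}(y_{i'})$ is bisimilar to $\mathsf c_j(x_i)$. By symmetry, $\mathsf o$ preserves bisimilarity, that is, $f(\nu b)\le\nu b$.

Now consider the final coalgebra, which consists of $\mathbb N$-branching trees. On it $\mathsf e$ is the identity. Write $\mathsf{nil}$ for the stopped tree. By (7), the first $n$ levels of $\mathsf o(z)$ depend only on the first $n$ levels of $z$. So the following equations define trees $x$ and $y$ level by level:
$$x=(\mathsf{nil},\mathsf o(x),\mathsf o(x),\dots),\qquad y=(\mathsf o(y),\mathsf{nil},\mathsf{nil},\dots).$$
Since $\mathsf o(\mathsf{nil})=\mathsf{nil}$, the relation $R=\{(x,y),(\mathsf{nil},\mathsf{nil})\}$ satisfies $R\subseteq b(f(R))$.

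The tree $\mathsf o(y)_0=\mathsf c_0(\mathsf o(y))$ is its own successor, so $y$ has an infinite path. For $z=\mathsf o(x)$, the tree $z_{\langle0,j\rangle}$ is stopped. For $i\ge1$, the only successor of $z_{\langle i,j\rangle}=\mathsf c_j(z)$ is $z_j$, which has a smaller index. So $x$ has no infinite path. Hence $x$ and $y$ are not bisimilar, and $f$ is unsound. ∎
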